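\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage[round]{natbib}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathsf P}}
\newcommand{\Q}{{\mathsf Q}}
\newcommand{\Rm}{{\mathsf R}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Peff}{{\mathcal{P}_\textnormal{eff}}}

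\begin{document}

\title{A short proof that the numeraire e-variable exists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsson, Ramdas, and Ruf proved that every null hypothesis $\Pcal$ and point alternative $\Q$ admit a numeraire: a strictly positive e-variable $X^*$ with $\E_\Q[X/X^*] \le 1$ for all e-variables $X$. They also characterized when $X^*$ is finite. We give a one-page proof of their theorem in its full generality. Written in terms of $f = (X^*)^{-1/2}$, the numeraire inequalities describe closed convex subsets of $L^2(\Q)$. Any finitely many of these sets intersect, up to an arbitrarily small slack, by a separating hyperplane and the identity $W/W = 1$. The geometry of Hilbert space then supplies a point in all of them. The argument involves no utility maximization, first-order condition, truncation, or Koml\'os-type lemma, and infinite e-variables require no preliminary reduction. Log-optimality and the duality with the reverse information projection follow from the inequality $\log t \le t - 1$.
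\end{abstract}

\section{Introduction}

Let $\Pcal$ be a nonempty set of probability measures on a measurable space $(\Omega,\Fcal)$, to be tested against a single probability measure $\Q$. Nothing else is assumed about these objects. Evidence against $\Pcal$ is measured by \emph{e-variables}, the measurable functions $X \colon \Omega \to [0,\infty]$ whose expectation is at most one under each $\P \in \Pcal$.

\citet[Theorem~2.6]{LRR} showed that one e-variable is always best under $\Q$, in a strong sense. This \emph{numeraire} $X^*$ satisfies $\E_\Q[X/X^*] \le 1$ for all e-variables $X$, and it is finite precisely when $\Q$ charges no event that the whole of $\Pcal$ regards as impossible. Its reciprocal is the density of the \emph{reverse information projection} (RIPr), which had been constructed under additional hypotheses by \citet{Li}, \citet{GHK}, and \citet{LGH}. The theorem has since been formalized in Lean; see \citet{DSe}. The purpose of this paper is to prove it more simply.

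The earlier proofs known to us obtain the numeraire inequality as a limit of first-order conditions. A limit is needed because the expected logarithm, which $X^*$ should maximize, can be infinite. \citet{LRR} replace the logarithm by a sequence of bounded utilities and find a maximizer for each using the Koml\'os-type lemma of \citet{DS}. They align the events where the maximizers are infinite through a generalized Lebesgue decomposition, differentiate, and apply the Koml\'os-type lemma again to pass to the limit. Their finiteness criterion also uses a decomposition due to \citet{BS}. The shortest earlier argument we know is that of \citet[Theorem~1.1(4)]{Kardaras}, who truncates the random variables instead of the utility. It has the same three stages of maximizing, differentiating, and taking a second limit of convex combinations. His theorem concerns sets of finite random variables that are bounded in probability, so applying it to e-variables takes a further reduction.

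We instead treat the inequalities $\E_\Q[X/X^*] \le 1$, one for each $X$, as a system to be solved for $X^*$. Two observations suffice. First, an average of these inequalities is again one of them, say with $X = W$, and this single inequality has the obvious solution $X^* = W$. Second, in the unknown $f = (X^*)^{-1/2}$ the system is convex, and the inequality for $X = 1$ confines $f$ to the unit ball of $L^2(\Q)$. A convex system on a ball of a Hilbert space is solvable as soon as each average of its inequalities is. The proof thus rests on separation in $\R^n$, Fatou's lemma, and one textbook property of Hilbert space, whose short proof we include.

The passage from averages to the whole system is the classical mechanism behind the minimax theorem of \citet{Fan}. Applying it to integrals of ratios, with the denominator parametrized by a reflexive space, is a technique from the factorization theory of \citet{Maurey}. The numeraire theorem itself has a close relative in that area, namely the factorization of $L^1$ through a Banach function space and its K\"othe dual due to \citet{Lozanovskii}; see also \citet{Gillespie}. \citet{Zitkovic} develops finite intersection and minimax arguments for convex sets of nonnegative random variables that are closed and bounded in probability. Games whose payoff depends on a ratio of wealths go back to \citet{BC}, who solve them by means of the log-optimal portfolio, and \citet{Ramdas} transfers their results to e-variables, taking the numeraire as given. \citet{RLRR} apply a minimax theorem to a logarithmic payoff to identify the best growth rate of bounded e-variables, and rely on \citet{LRR} for an optimal e-variable. Our contribution is to notice that the ratio itself can serve as the payoff. The minimax hypothesis is then trivial to check, and the conclusion is the numeraire property, infinite values included.

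\paragraph{Paper outline.} Section~\ref{S_numeraire} states and proves the theorem. Section~\ref{S_duality}, which is not needed for that proof, derives the duality with the RIPr. Section~\ref{S_summary} is a brief summary, and Appendix~\ref{app_hilbert} proves the Hilbert space lemma.

\paragraph{Notation.} The set of e-variables is denoted by $\Ecal$. It is convex and contains the constant one. By Fatou's lemma under each $\P \in \Pcal$, it also contains the pointwise limit inferior of any sequence of its elements. An event is \emph{$\Pcal$-negligible} if it is null under every $\P \in \Pcal$, and $\Q \ll \Pcal$ means that all such events are null under $\Q$. The phrase `almost surely' always refers to $\Q$. We set $0 \cdot \infty = 0$, $0^{-1/2} = \infty$, $\infty^{-1/2} = 0$, $\log 0 = -\infty$, and $\log\infty = \infty$. Ratios are evaluated as in \citet{LRR}:
\begin{equation} \label{eq_convention}
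\infty/\infty = 1, \quad \text{while} \quad x/\infty = 0 \text{ and } \infty/x = \infty \text{ for finite } x \ge 0.
\end{equation}

\section{Existence of the numeraire} \label{S_numeraire}

\begin{definition}
Let $X^* \in \Ecal$ be strictly positive almost surely. It is a \emph{numeraire} if $\E_\Q[X/X^*] \le 1$ for all $X \in \Ecal$, and it is \emph{log-optimal} if $\E_\Q[\log(X/X^*)] \le 0$ for all $X \in \Ecal$.
\end{definition}

Once a numeraire is known to exist, the next proposition shows that the two notions agree and single out one e-variable. The equivalence is well known; see \citet[Theorem~2]{BC} and \citet[Proposition~2.4]{LRR}.

\begin{proposition} \label{P_unique}
A numeraire $X^*$ is log-optimal, and any log-optimal e-variable equals $X^*$ almost surely. In particular, there is at most one numeraire up to $\Q$-nullsets.
\end{proposition}

\begin{proof}
The first claim follows from $\log t \le t - 1$. Let $Y$ be log-optimal and put $T = Y/X^*$, so that $X^*/Y = 1/T$ almost surely. Then $\E_\Q[T] \le 1$ and $\E_\Q[\log T] \ge 0$. The nonnegative random variable $T - 1 - \log T$ therefore has expectation zero, which forces $T = 1$, that is, $Y = X^*$ almost surely.
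\end{proof}

Here is the theorem of \citet{LRR}.

\begin{theorem} \label{T_main}
For any $\Pcal$ and $\Q$ there is a numeraire $X^*$. The following are equivalent:
\begin{enumerate}
\item\label{T_1} $X^* < \infty$ almost surely.
\item\label{T_2} $X < \infty$ almost surely for each $X \in \Ecal$.
\item\label{T_3} $\Q \ll \Pcal$.
\item\label{T_4} $\Ecal$ is bounded in probability: $\sup_{X \in \Ecal} \Q(X > a) \to 0$ as $a \to \infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is proved in Lemma~\ref{L_exists} below. For $X \in \Ecal$ and $a > 0$, Markov's inequality gives
\[
\Q(X > a^2) \le \Q(X^* > a) + \Q(X/X^* > a) \le \Q(X^* > a) + 1/a,
\]
so \ref{T_1} implies \ref{T_4}; compare \citet[Theorem~1.1(3)]{Kardaras}. If $N$ is $\Pcal$-negligible, then $\infty\bm1_N \in \Ecal$, so \ref{T_4} implies \ref{T_3}. The event $\{X = \infty\}$ is $\Pcal$-negligible for each $X \in \Ecal$, so \ref{T_3} implies \ref{T_2}. Finally, \ref{T_1} is a special case of \ref{T_2}.
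\end{proof}

It remains to prove existence. For $X \in \Ecal$ and $a \in \R$, define
\begin{align*}
C &= \{ f \in L^2(\Q) \colon f \ge Y^{-1/2} \text{ almost surely for some } Y \in \Ecal \}, \\
K(X,a) &= \{ f \in C \colon \E_\Q[X f^2] \le a \}.
\end{align*}
We will find an $f$ that lies in $K(X, \Q(X < \infty))$ for every $X \in \Ecal$. Using the bound $\Q(X < \infty)$ rather than $1$ leaves room for the term $\infty/\infty = 1$ in \eqref{eq_convention}.

\begin{lemma} \label{L_closed}
The set $C$ is convex, and each $K(X,a)$ is convex and closed in $L^2(\Q)$.
\end{lemma}

\begin{proof}
The map $y \mapsto y^{-1/2}$ from $[0,\infty]$ to itself is convex, decreasing, and continuous. Since $\Ecal$ is convex, so is $C$. Since $f \mapsto \E_\Q[Xf^2]$ is convex, so is $K(X,a)$. Now let $f_n \in K(X,a)$ converge to $f$ in $L^2(\Q)$ and, after passing to a subsequence, almost surely. Choose $Y_n \in \Ecal$ with $f_n \ge Y_n^{-1/2}$ almost surely. The e-variable $Y = \liminf_n Y_n$ satisfies $Y^{-1/2} = \limsup_n Y_n^{-1/2} \le f$ almost surely, so $f \in C$. Moreover $Xf^2 \le \liminf_n X f_n^2$ almost surely, also where $X = \infty$, and Fatou's lemma gives $\E_\Q[Xf^2] \le a$.
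\end{proof}

The next lemma deals with finitely many e-variables at a time and is the heart of the proof.

\begin{lemma} \label{L_finite}
Given $X_1,\ldots,X_n \in \Ecal$ and $\varepsilon > 0$, there is an $f \in C$ such that $\E_\Q[X_i f^2] \le \Q(X_i < \infty) + \varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
Lengthening the list if necessary, assume $X_1 = 1$. Put $c_i = \Q(X_i < \infty)$. We must show that $c = (c_1,\ldots,c_n)$ is in the closure of the convex set
\[
G = \{ z \in \R^n \colon \text{some } f \in C \text{ satisfies } \E_\Q[X_i f^2] \le z_i \text{ for all } i \}.
\]
The key fact is that
\begin{equation} \label{eq_key}
\text{for each $w \in (0,\infty)^n$ there is a $z \in G$ with $w \cdot z \le w \cdot c$.}
\end{equation}
To see this, normalize $w$ to sum to one and let $W = \sum_i w_i X_i$. This is an e-variable with $W \ge w_1 > 0$, so $f = W^{-1/2}$ belongs to $C$. The numbers $z_i = \E_\Q[X_i f^2]$ satisfy
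\[
w \cdot z = \E_\Q[W f^2] = \Q(W < \infty) \le \min_i c_i \le w \cdot c.
\]
In particular they are finite, so $z \in G$. This proves \eqref{eq_key} and shows that $G$ is nonempty.

If $c$ were not in the closure of $G$, a separating hyperplane would give $w \in \R^n$ with $w \cdot c < \inf_{z \in G} w \cdot z$. No $w_i$ is negative, because $G$ is stable under increasing any coordinate. Since $G \subset [0,\infty)^n$, the strict inequality survives when a small positive number is added to every $w_i$. This contradicts \eqref{eq_key}.
\end{proof}

To finish we use a standard fact, proved in Lemma~\ref{L_hilbert}: closed convex subsets of a Hilbert space have a common point, provided that one of them is bounded and any finitely many of them have a common point.

\begin{lemma} \label{L_exists}
There is a numeraire $X^*$, and it satisfies
\begin{equation} \label{eq_sharp}
\E_\Q\left[ \frac{X}{X^*} \bm1_{\{X^* < \infty\}} \right] \le \Q(X < \infty), \quad X \in \Ecal.
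\end{equation}
\end{lemma}

\begin{proof}
Consider the sets $K(X, \Q(X < \infty) + \varepsilon)$ for $X \in \Ecal$ and $\varepsilon > 0$. They are closed and convex by Lemma~\ref{L_closed}, any finitely many intersect by Lemma~\ref{L_finite}, and those with $X = 1$ are bounded. Hence some $f \in C$ belongs to all of them, which means that $\E_\Q[Xf^2] \le \Q(X < \infty)$ for all $X \in \Ecal$. Choose $X^* \in \Ecal$ with $(X^*)^{-1/2} \le f$ almost surely. Then $X^* > 0$ almost surely because $f$ is finite, and \eqref{eq_sharp} holds because $1/X^* \le f^2$. On $\{X^* = \infty\}$ we have $X/X^* = \bm1_{\{X = \infty\}}$, so
\[
\E_\Q[X/X^*] \le \Q(X < \infty) + \Q(X = \infty) = 1. \qedhere
\]
\end{proof}

The proof of Theorem~\ref{T_main} is now complete.

\begin{remark}
The three lemmas use only that $\Ecal$ is convex, contains the constant one, and is closed under limits inferior of sequences. Every class of $[0,\infty]$-valued random variables with these properties therefore has a numeraire.
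\end{remark}

\section{Duality with the reverse information projection} \label{S_duality}

The results of this section are also due to \citet[Section~3]{LRR}. We include them to show that \eqref{eq_sharp} gives the duality theory directly, whether or not $\Q \ll \Pcal$.

Let $X^*$ be the numeraire, and write $A = \{X^* < \infty\}$ and $\lambda^* = \Q(A)$. The \emph{effective null} $\Peff$ consists of the nonnegative measures $\P$ under which every e-variable has integral at most one. For $\P \in \Peff$, let $p$ be the $\Q$-density of the part of $\P$ that is absolutely continuous with respect to $\Q$. The relative entropy is $H(\Q \mid \P) = \E_\Q[-\log p]$, which is well defined because $\log p \le p$ and $\E_\Q[p] \le 1$. The RIPr is the measure $\P^*$ with $\Q$-density $1/X^*$. We interpret $\E_\Q[\log X]$ as $-\infty$ if the negative part of $\log X$ is not integrable.

\begin{theorem} \label{T_duality}
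The \textnormal{RIPr} belongs to $\lambda^* \Peff \subset \Peff$, and
\begin{equation} \label{eq_duality}
\E_\Q[\log X^*] = \sup_{X \in \Ecal} \E_\Q[\log X] = \inf_{\P \in \Peff} H(\Q \mid \P) = H(\Q \mid \P^*),
\end{equation}
with the value $+\infty$ allowed. If $\Rm \in \lambda^* \Peff$ has a $\Q$-density $r$ that is almost surely strictly positive on $A$, the following are equivalent:
\begin{enumerate}
\item\label{D_1} $\Rm = \P^*$.
\item\label{D_2} $\E_\Q[(p/r) \bm1_A] \le 1$ for all $\P \in \Peff$.
\item\label{D_3} $\E_\Q[\log(\lambda^* p/r) \bm1_A] \le 0$ for all $\P \in \Peff$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $A^c$ is $\Pcal$-negligible, $X + \infty\bm1_{A^c}$ is an e-variable whenever $X$ is. Inserting it in \eqref{eq_sharp} gives $\E_{\P^*}[X] \le \lambda^*$, so $\P^* \in \lambda^*\Peff$. Also, each $\P \in \Peff$ satisfies
\begin{equation} \label{eq_pairing}
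\E_\Q[X^* p] \le \E_\P[X^*] \le 1,
\end{equation}
and in particular $p = 0$ almost surely on $A^c$.

The outer terms of \eqref{eq_duality} agree by definition and exceed $-\infty$. If $\lambda^* < 1$, they equal $+\infty$, and so does $H(\Q \mid \P)$ for each $\P \in \Peff$. If $\lambda^* = 1$, we obtain \eqref{eq_duality} by integrating
\[
\log X \le \log X^* + (X/X^* - 1) \quad \text{and} \quad \log X^* \le -\log p + (X^* p - 1),
\]
where the terms in parentheses are integrable with nonpositive expectation.

If $\lambda^* = 0$, then $\Rm = 0 = \P^*$ and \ref{D_1}--\ref{D_3} all hold, so assume $\lambda^* > 0$. Then \ref{D_1} implies \ref{D_2} by \eqref{eq_pairing}, and \ref{D_2} implies \ref{D_3} because $\log t \le t - 1$. Assume \ref{D_3} and put $T = X^* r$. The choice $\P = \P^*/\lambda^*$ gives $\E_\Q[(\log T)\bm1_A] \ge 0$, while $\E_\Q[T \bm1_A] \le \E_\Rm[X^*] \le \lambda^*$. Thus $\E_\Q[(T - 1 - \log T)\bm1_A] \le 0$, and $r = 1/X^*$ almost surely on $A$. On $A^c$ both sides vanish almost surely, since $\Rm \in \Peff$. This proves \ref{D_1}.
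\end{proof}

\begin{remark}
Suppose $\lambda^* > 0$ and let $\Q^* = \Q(\,\cdot \mid A)$. Then $\E_{\Q^*}[X/X^*] = \E_{\P^*}[X]/\lambda^* \le 1$ for all $X \in \Ecal$. Hence the alternative $\Q^*$ has numeraire $X^*$ and RIPr $\P^*/\lambda^*$, and \eqref{eq_duality} applied to $\Q^*$ is the conditional strong duality of \citet{LRR}.
\end{remark}

\section{Summary} \label{S_summary}

The numeraire exists because any single e-variable $W$ is matched by $W$ itself, and because inverse square roots turn the numeraire inequalities into closed convex constraints on a ball of $L^2(\Q)$. Separation in $\R^n$ leads from one e-variable to finitely many, and Lemma~\ref{L_hilbert} leads from finitely many to all. The latter is the only compactness argument in the proof. The finiteness criterion then follows from Markov's inequality, and the logarithm is needed only afterwards, to describe the optimality properties of $X^*$ and $\P^*$.

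\appendix

\section{An intersection lemma in Hilbert space} \label{app_hilbert}

The following classical fact is usually deduced from the weak compactness of closed bounded convex sets. The direct proof below, also classical, needs only that a nonempty closed convex set has an element of least norm.

\begin{lemma} \label{L_hilbert}
Let $\Kcal$ be a family of closed convex subsets of a Hilbert space, at least one of which is bounded. If every finite subfamily has nonempty intersection, then so does $\Kcal$.
\end{lemma}

\begin{proof}
We may assume that the members of $\Kcal$ all lie in the bounded one and that $\Kcal$ is closed under finite intersections. Let $f_K$ be the element of least norm in $K \in \Kcal$, and put $s = \sup_K \|f_K\|^2 < \infty$. If $L \subset K$ are members of $\Kcal$, then $\|f_L\| \ge \|f_K\|$ and $(f_K + f_L)/2 \in K$, so the parallelogram law gives
\[
\|f_L - f_K\|^2 = 2\|f_L\|^2 + 2\|f_K\|^2 - 4\left\| \frac{f_K + f_L}{2} \right\|^2 \le 2\left(s - \|f_K\|^2\right).
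\]
Choose $K_1 \supset K_2 \supset \cdots$ in $\Kcal$ with $\|f_{K_n}\|^2 \to s$. By this estimate, the $f_{K_n}$ form a Cauchy sequence, with limit $f$ say. For any $K \in \Kcal$, the same estimate shows that $f_{K \cap K_n}$ also converges to $f$. Since $K$ is closed, $f \in K$.
\end{proof}

\end{document}
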